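\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\outf}{\Out_{\calf}}
\newcommand{\homf}{\Hom_{\calf}}
\newcommand{\isof}{\Iso_{\calf}}
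\newcommand{\nsg}{\trianglelefteq}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a) }]}{\end{enumerate}}

\title{Alperin chains and the nilpotency class of a Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of steps needed in Alperin's fusion theorem is
bounded by a function of the nilpotency class of the Sylow subgroup. More
precisely, in a saturated fusion system over a finite $p$-group $S$ of class
$c$, each morphism is a composite of restrictions of one automorphism of $S$
and fewer than $2^{c+1}(c-1)!$ automorphisms of fully normalized centric
radical subgroups. For each $p$ and each $c\ge2$, there are examples where
$c$ steps are needed.
\end{abstract}

\maketitle

Let $G$ be a finite group, and let $S$ be a Sylow $p$-subgroup of $G$.
Alperin's fusion theorem \cite{Alperin} says that a conjugation in $G$ between
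subgroups of $S$ can always be broken up into steps, each of which takes place
in the normalizer of a subgroup of $S$. In the form that is now standard, it
holds for every saturated fusion system $\calf$ over a finite $p$-group $S$:
each morphism in $\calf$ is a composite of restrictions of
$\calf$-automorphisms of subgroups that are fully normalized, centric, and
radical \cite[Theorem A.10]{BLO}.

This paper is about the number of steps. The usual proof of the fusion
theorem is an induction on the index of a subgroup, so the only bound it
provides grows with $|S|$. On the other hand, when $S$ is abelian, Burnside's
theorem shows that a single automorphism of $S$ is enough, however large $S$
may be. The problem we consider is whether something like this holds for each
nilpotency class: \emph{is the number of steps bounded by a function of the
class of $S$ alone?} We show that it is.

Define integers $b(m)$ for $m\ge0$ by setting
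	\[ b(0)=0, \qquad b(m)=2(m-1)\bigl(b(m-1)+1\bigr)+1
	\quad\textup{for $m\ge1$.} \]
Thus $b(1)=1$, $b(2)=5$, $b(3)=25$, and $b(m)<2^{m+1}(m-1)!$ for each
$m\ge1$ (Lemma \ref{l:b(m)}). Our main theorem is the following.

\begin{Thmm} \label{ThA}
Let $p$ be any prime, and let $\calf$ be a saturated fusion system over a
finite $p$-group $S$ of nilpotency class $c\ge1$. Then for each $P\le S$ and
each $\varphi\in\homf(P,S)$, there are an integer $n\le b(c)$, fully
normalized $\calf$-centric $\calf$-radical subgroups $Q_1,\dots,Q_n$, and
automorphisms $\alpha_i\in\autf(Q_i)$ and $\sigma\in\autf(S)$, such that
$\alpha_{i-1}\cdots\alpha_1(P)\le Q_i$ for each $i$ and
	\[ \varphi(x)=\sigma\alpha_n\cdots\alpha_1(x)
	\quad\textup{for all $x\in P$.} \]
If $c=2$, one can take $n\le2$.
\end{Thmm}

This applies, in particular, to the fusion systems of finite groups and of
their $p$-blocks. For groups, the proof also gives a factorization of the
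conjugating element itself.

\begin{Thmm} \label{ThB}
Let $G$ be a finite group, and assume that $S\in\Syl_p(G)$ has class at most
$c$, where $c\ge1$. Let $P\le S$ and $g\in G$ be such that ${}^gP\le S$. Then
$g=yx_n\cdots x_1$ for some $n\le b(c)$, where $y\in N_G(S)$, and where for
each $i$, there is $Q_i\le S$ such that
	\[ x_i\in N_G(Q_i), \qquad N_S(Q_i)\in\Syl_p(N_G(Q_i)), \qquad
	{}^{x_{i-1}\cdots x_1}P\le Q_i. \]
\end{Thmm}

The bound must depend on the class, even if one only wants to conjugate one
element to another and allows all subgroups of $S$ to be used.

\begin{Thmm} \label{ThC}
For each prime $p$ and each $c\ge2$, the group $\GL_{c+1}(p)$ has Sylow
$p$-subgroups $S$ of class $c$, and there are conjugate elements $u,v\in S$
such that each sequence of conjugations in normalizers of subgroups of $S$
carrying $u$ to $v$ (in the sense of Definition \ref{d:chain}) involves at
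least $c$ steps at proper subgroups of $S$.
\end{Thmm}

Theorem \ref{ThA} is proven as Theorem \ref{t:main} and Proposition
\ref{p:class2}, Theorem \ref{ThB} in Section \ref{s:groups}, and Theorem
\ref{ThC} in Section \ref{s:GLn}. As one consequence, the fusion theorem holds
with finitely many steps for all closed subgroups of a nilpotent Sylow
subgroup of a profinite group (Corollary \ref{c:profinite}).

The closest earlier work that we know is that of Stancu and Symonds
\cite[\S\,7]{SS}, who define the length of an Alperin chain and study its
behavior under products, in connection with fusion in profinite groups. We
count steps as they do. To the best of our recollection, the question of a
bound in terms of the class is due to Alperin, and the first examples of
unbounded length are due to M.~J. Collins; we have not been able to confirm
either attribution in print. For this reason, we claim no priority for Theorem
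\ref{ThC}, which is included to show what can be expected of an upper bound.
Other refinements of the fusion theorem restrict the subgroups that are used,
as in Goldschmidt's \cite{Goldschmidt}, or control how the orders of
centralizers vary along the chain, as in \cite{Alperin2}. We know of no earlier
general upper bound for the length that depends only on the class.

Theorems \ref{ThA} and \ref{ThC} give the best possible bound when $c=2$. For
larger $c$, they leave a wide gap between $c$ and $b(c)$, and we do not know
whether a linear bound holds. The choice of subgroups also matters. Theorem
\ref{ThA} becomes false, already for $c=2$, if only essential subgroups are
allowed (Remark \ref{r:essential}). In Alperin's original statement, the $Q_i$
are required to be intersections of two Sylow subgroups and the $x_i$ to be
$p$-elements; we impose neither of these conditions, and make no claim about
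that version.

The idea of the proof is to replace the index of a subgroup by its
\emph{depth}: the least $m$ such that all of its $\calf$-conjugates contain
the $(m+1)$-st term of the lower central series of $S$. Passing from a subgroup
to its normalizer need not obviously lower the depth, and this is why the
usual induction cannot simply be repeated. But if $P\nsg Q$, and the
\emph{pair} $(P,Q)$ is placed so that its common normalizer is as large as
possible, then that common normalizer does have smaller depth than $P$
(Proposition \ref{p:pair}). We apply this to consecutive terms of a subnormal
series from $P$ to $S$, whose length is again bounded by the depth. The
argument uses only the saturation axioms.

Section \ref{s:background} contains the definitions and standard facts that we
need. Depth is studied in Section \ref{s:depth}, the upper bounds are proven
in Section \ref{s:upper}, and the examples are in Section \ref{s:GLn}.

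\smallskip

\noindent\textbf{Notation and terminology:} Maps are composed from right to
left, and we write $c_g(x)={}^gx=gxg^{-1}$. The lower central series of $S$ is
given by $\gamma_1(S)=S$ and $\gamma_{i+1}(S)=[\gamma_i(S),S]$, so that $S$
has class at most $c$ exactly when $\gamma_{c+1}(S)=1$. For $P,R\le S$, we let
$\Aut_R(P)$ be the group of automorphisms of $P$ induced by elements of
$N_R(P)$.


\section{Background}
\label{s:background}

We refer to \cite[Part I]{AKO} for the general theory of fusion systems. In
Sections \ref{s:background}--\ref{s:upper}, $\calf$ always denotes a saturated
fusion system over a finite $p$-group $S$.

\subsection{Saturated fusion systems}

For $P\le S$, let $P^\calf$ be the set of subgroups isomorphic to $P$ in
$\calf$. The subgroup $P$ is \emph{fully normalized} if $|N_S(P)|\ge|N_S(Q)|$
for all $Q\in P^\calf$, and \emph{fully centralized} if $|C_S(P)|\ge|C_S(Q)|$
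for all $Q\in P^\calf$. Saturation means that the following two axioms hold.
\begin{itemize}
\item (Sylow axiom) Each fully normalized subgroup $P$ is fully centralized,
and has $\Aut_S(P)\in\Syl_p(\autf(P))$.
\item (Extension axiom) If $\varphi\in\isof(P,Q)$ and $Q$ is fully
centralized, then $\varphi$ extends to a morphism in $\calf$ defined on
$N_\varphi=\{x\in N_S(P)\mid \varphi c_x\varphi^{-1}\in\Aut_S(Q)\}$.
\end{itemize}
Note that $N_\varphi$ always contains $PC_S(P)$. The next lemma will be used
repeatedly.

\begin{Lem}[{\cite[Lemma I.2.6(c)]{AKO}}] \label{l:NSP}
If $P\le S$ and $Q\in P^\calf$ is fully normalized, then there is
$\chi\in\homf(N_S(P),N_S(Q))$ such that $\chi(P)=Q$.
\end{Lem}

A subgroup $P\le S$ is \emph{$\calf$-centric} if $C_S(Q)\le Q$ for all $Q\in
P^\calf$, and is \emph{$\calf$-radical} if $O_p(\autf(P))=\Inn(P)$. If $P$ is
fully centralized and $C_S(P)\le P$, then $P$ is $\calf$-centric, since
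$|C_S(Q)|\le|C_S(P)|=|Z(Q)|$ for each $Q\in P^\calf$. Let $\calr$ be the set
of all subgroups of $S$ that are fully normalized, $\calf$-centric, and
$\calf$-radical. This set contains $S$ and is invariant under $\autf(S)$.

\subsection{Alperin chains and their lengths}

\begin{Defi} \label{d:chain}
Fix $P\le S$ and $\varphi\in\homf(P,S)$. A \emph{chain} for $\varphi$ is a
sequence of pairs $(Q_1,\alpha_1),\dots,(Q_k,\alpha_k)$, where $Q_i\le S$ and
$\alpha_i\in\autf(Q_i)$, such that $\alpha_{i-1}\cdots\alpha_1(P)\le Q_i$ for
each $i$, and $\varphi(x)=\alpha_k\cdots\alpha_1(x)$ for each $x\in P$. Its
\emph{length} is the number of indices $i$ with $Q_i\ne S$. It is an
\emph{Alperin chain} if $Q_i\in\calr$ for all $i$. Let $\ell(\varphi)$ be the
least length of an Alperin chain for $\varphi$ (or $\infty$ if there is none).
\end{Defi}

We regard each morphism in $\calf$ as a morphism to $S$, so that
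$\ell(\varphi)$ is defined for all of them.

\begin{Lem} \label{l:length}
The following hold for $\varphi\in\isof(P,Q)$.
\begin{enuma}
\item $\ell(\varphi^{-1})=\ell(\varphi)$, and
$\ell(\varphi|_{P_0})\le\ell(\varphi)$ for each $P_0\le P$.
\item $\ell(\psi\varphi)\le\ell(\psi)+\ell(\varphi)$ for each
$\psi\in\homf(Q,S)$.
\item If $\ell(\varphi)=n<\infty$, then $\varphi$ has an Alperin chain
$(Q_1,\alpha_1),\dots,(Q_n,\alpha_n),(S,\sigma)$.
\end{enuma}
\end{Lem}

\begin{proof} Points (a) and (b) follow upon reversing, restricting, and
concatenating chains. For (c), two consecutive terms $(S,\sigma),(R,\alpha)$
in an Alperin chain can be replaced by
$(\sigma^{-1}(R),\sigma^{-1}\alpha\sigma),(S,\sigma)$. In this way, all
automorphisms of $S$ can be moved to the end and combined.
\end{proof}

The following notion lets us work with arbitrary subgroups while counting only
steps at members of $\calr$. It is a variant of the well placed subgroups of
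Alperin and Gorenstein \cite{AG}, and the proof of Lemma \ref{l:wp} is
standard.

\begin{Defi}
A subgroup $P\le S$ is \emph{well placed} if it is fully normalized and
$\ell(\alpha)\le1$ for each $\alpha\in\autf(P)$.
\end{Defi}

\begin{Lem} \label{l:wp}
For each $P\le S$, some member of $P^\calf$ is well placed.
\end{Lem}

\begin{proof} We use induction on $|S:P|$, and can assume that $P$ is fully
normalized. Set
	\[ P^*=\bigl\{x\in N_S(P) \bigm| c_x|_P\in O_p(\autf(P))\bigr\}. \]
Then $PC_S(P)\le P^*\nsg N_S(P)$, and $\Aut_{P^*}(P)=O_p(\autf(P))$ by the
Sylow axiom. If $P^*=P$, then $P\in\calr$, and so $P$ is well placed. This
includes the case $P=S$.

Now assume $P^*>P$. For each $\alpha\in\autf(P)$, we have $P^*\le N_\alpha$,
so $\alpha$ extends to some $\bar\alpha\in\homf(P^*,S)$. For $x\in P^*$, the
element $\bar\alpha(x)$ normalizes $P$ and acts on it via $\alpha
c_x\alpha^{-1}\in O_p(\autf(P))$. Hence $\bar\alpha\in\autf(P^*)$.

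By the induction hypothesis, there is a well placed subgroup
$Q\in(P^*)^\calf$. By Lemma \ref{l:NSP}, there is $\chi\in\homf(N_S(P^*),S)$
with $\chi(P^*)=Q$. Since $\chi$ is defined on $N_S(P)$, the subgroup
$\chi(P)$ is fully normalized. Each element of $\autf(\chi(P))$ has the form
$\chi\alpha\chi^{-1}$ for some $\alpha\in\autf(P)$, and so is a restriction of
$\chi\bar\alpha\chi^{-1}\in\autf(Q)$. By Lemma \ref{l:length}(a), it has
length at most $1$. Thus $\chi(P)$ is well placed.
\end{proof}


\section{The depth of a subgroup}
\label{s:depth}

We now define the invariant on which our induction is based.

\begin{Defi} \label{d:depth}
The \emph{depth} $\dep(P)$ of a subgroup $P\le S$ is the least integer $m\ge0$
such that $\gamma_{m+1}(S)\le Q$ for all $Q\in P^\calf$.
\end{Defi}

\begin{Lem} \label{l:depth}
Let $P\le S$ be any subgroup.
\begin{enuma}
\item The depth of $P$ is at most the class of $S$, and is zero only if $P=S$.
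\item If $Q\in P^\calf$, then $\dep(Q)=\dep(P)$. If $P\le Q\le S$, then
$\dep(Q)\le\dep(P)$.
\item If $m\ge1$ and $\gamma_{m+1}(S)\le P$, then $\gamma_m(S)\le N_S(P)$.
\end{enuma}
\end{Lem}

\begin{proof} Points (a) and (b) are immediate, once one notes that if $P\le
Q$, then each member of $Q^\calf$ contains a member of $P^\calf$. Point (c)
holds since $[\gamma_m(S),P]\le\gamma_{m+1}(S)\le P$.
\end{proof}

Lemma \ref{l:depth}(c) shows that $N_S(P)$ contains one more term of the lower
central series than $P$ does. However, it says nothing about the
$\calf$-conjugates of $N_S(P)$, which is what we need. The next proposition
gets around this, and is the main step in the proof. Maximizing the normalizer
of a chain of subgroups is a familiar device (see, e.g., \cite{Linckelmann});
the point here is its effect on the depth.

\begin{Prop} \label{p:pair}
Assume $P\nsg Q\le S$, where $Q$ is fully normalized and $\dep(P)\le m$ for
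some $m\ge1$. Then there is $\alpha\in\autf(Q)$ such that the subgroup
	\[ R=N_S(\alpha(P))\cap N_S(Q) \]
contains $Q$ and has depth at most $m-1$.
\end{Prop}

\begin{proof} Choose $\alpha\in\autf(Q)$ so that $|R|$ is as large as
possible. Then $R\ge Q$ since $\alpha(P)\nsg Q$. Fix $\rho\in\homf(R,S)$. We
must show that $\gamma_m(S)\le\rho(R)$.

Set
	\[ P_1=\rho\alpha(P), \qquad Q_1=\rho(Q), \qquad
	R_1=N_S(P_1)\cap N_S(Q_1). \]
Clearly $\rho(R)\le R_1$. Since $P_1\in P^\calf$ and $\dep(P)\le m$, we have
$\gamma_{m+1}(S)\le P_1\le Q_1$. So by Lemma \ref{l:depth}(c), applied to each
of these two subgroups,
	\begin{equation} \label{e:R1}
	\rho(R)\gamma_m(S)\le R_1.
	\end{equation}

Since $Q$ is fully normalized, Lemma \ref{l:NSP} gives
$\chi\in\homf(N_S(Q_1),N_S(Q))$ with $\chi(Q_1)=Q$. Set
$\beta=\chi\rho\alpha\in\autf(Q)$, so that $\beta(P)=\chi(P_1)$. The morphism
$\chi$ is defined on $R_1$, and
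	\[ \chi(R_1)\le N_S(\beta(P))\cap N_S(Q). \]
By the choice of $\alpha$, this implies $|R_1|\le|R|=|\rho(R)|$. Hence
$\gamma_m(S)\le\rho(R)$ by \eqref{e:R1}.
\end{proof}


\section{Upper bounds for the length}
\label{s:upper}

\subsection{Fusion systems}

We first record the estimate for $b(m)$ stated in the introduction. It is clear
from the definition that $b$ is an increasing function.

\begin{Lem} \label{l:b(m)}
For each $m\ge1$, $b(m)<2^{m+1}(m-1)!$.
\end{Lem}

\begin{proof} Set $t_m=(b(m)+1)/(2^{m-1}(m-1)!)$. Then $t_1=2$, and
$t_m=t_{m-1}+2/(2^{m-1}(m-1)!)$ for $m\ge2$. Hence
$t_m=2\sum_{j=0}^{m-1}1/(2^jj!)<2\sqrt{e}<4$.
\end{proof}

The first statement in Theorem \ref{ThA} is a special case of the following
theorem, in which no assumption is made on the class of $S$.

\begin{Thm} \label{t:main}
Fix $m\ge0$, and let $P\le S$ be a subgroup of depth at most $m$.
\begin{enuma}
\item If $m\ge1$, then for each well placed subgroup $\widehat P\in P^\calf$,
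there is $\psi\in\isof(P,\widehat P)$ such that
$\ell(\psi)\le(m-1)(b(m-1)+1)$.
\item For each $\varphi\in\homf(P,S)$, we have $\ell(\varphi)\le b(m)$.
\end{enuma}
In particular, if $S$ has class $c$, then $\ell(\varphi)\le b(c)$ for all
morphisms $\varphi$ in $\calf$.
\end{Thm}

\begin{proof} We use induction on $m$. If $m=0$, then $P=S$, and each
$\varphi\in\homf(S,S)$ has length $0$. So assume that $m\ge1$, and that (b)
holds for all subgroups of depth at most $m-1$.

\smallskip

\noindent\textbf{(a) } For each $0\le j\le m$, set $P_j=P\gamma_{j+1}(S)$.
Thus $P_0=S$ and $P_m=P$. By Lemma \ref{l:depth}(b,c), each $P_j$ has depth at
most $m$, and
	\[ P=P_m\nsg P_{m-1}\nsg\cdots\nsg P_1\nsg P_0=S. \]
By Lemma \ref{l:wp}, we can choose well placed subgroups $\widehat P_j\in
(P_j)^\calf$ for $1\le j\le m-1$. Set $\widehat P_m=\widehat P$. We will
construct, successively for $j=1,\dots,m$, isomorphisms
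	\begin{equation} \label{e:psi}
	\psi_j\in\isof(P_j,\widehat P_j) \quad\textup{such that}\quad
	\ell(\psi_j)\le(j-1)(b(m-1)+1).
	\end{equation}
Point (a) then holds with $\psi=\psi_m$.

Since $N_S(P_1)=S$, Lemma \ref{l:NSP} shows that some element of $\autf(S)$
sends $P_1$ to $\widehat P_1$. Let $\psi_1$ be its restriction to $P_1$. Then
$\ell(\psi_1)=0$.

Now assume that $1\le j<m$ and that $\psi_j$ has been constructed. The
subgroup $\psi_j(P_{j+1})$ is normal in the fully normalized subgroup
$\widehat P_j$, and has depth at most $m$. So by Proposition \ref{p:pair},
there are $\alpha\in\autf(\widehat P_j)$ and $R\le S$ such that if we set
$X=\alpha\psi_j(P_{j+1})$, then
	\[ X\le R\le N_S(X) \qquad\textup{and}\qquad \dep(R)\le m-1. \]
By Lemma \ref{l:NSP} and since $\widehat P_{j+1}\in X^\calf$ is fully
normalized, there is $\chi\in\homf(N_S(X),S)$ such that $\chi(X)=\widehat
P_{j+1}$. Set
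	\[ \psi_{j+1}=\chi\alpha\psi_j|_{P_{j+1}}\in
	\isof(P_{j+1},\widehat P_{j+1}). \]
Here, $\ell(\alpha)\le1$ since $\widehat P_j$ is well placed, while
$\ell(\chi|_X)\le\ell(\chi|_R)\le b(m-1)$ by the induction hypothesis applied
to $R$. So by Lemma \ref{l:length}(a,b),
	\[ \ell(\psi_{j+1})\le b(m-1)+1+\ell(\psi_j), \]
and \eqref{e:psi} holds for $j+1$.

\smallskip

\noindent\textbf{(b) } Set $P'=\varphi(P)$, and choose a well placed subgroup
$\widehat P\in P^\calf$. Since $\dep(P')=\dep(P)\le m$, point (a) gives
isomorphisms $\psi\in\isof(P,\widehat P)$ and $\psi'\in\isof(P',\widehat P)$,
each of length at most $(m-1)(b(m-1)+1)$. Then
$\beta=\psi'\varphi\psi^{-1}$ lies in $\autf(\widehat P)$, and so
$\ell(\beta)\le1$. Since $\varphi=(\psi')^{-1}\beta\psi$, Lemma
\ref{l:length}(a,b) shows that
	\[ \ell(\varphi)\le2(m-1)(b(m-1)+1)+1=b(m). \]

The last statement follows from (b) and Lemma \ref{l:depth}(a).
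\end{proof}

By Lemma \ref{l:length}(c), the chains in Theorem \ref{t:main} can be put in
the form stated in Theorem \ref{ThA}. It remains to improve the bound when
$c=2$.

\begin{Prop} \label{p:class2}
If $S$ has class at most $2$, then $\ell(\varphi)\le2$ for each morphism
$\varphi$ in $\calf$.
\end{Prop}

\begin{proof} Assume first that $\varphi\in\homf(P,S)$ has fully centralized
image. By the extension axiom, $\varphi$ extends to $Q=PC_S(P)$. Since $Q\ge
Z(S)\ge\gamma_2(S)$, the subgroup $Q$ is normal in $S$. Hence it is fully
normalized, and so is fully centralized. Also, $C_S(Q)\le C_S(P)\le Q$, so $Q$
is $\calf$-centric. Each member of $Q^\calf$ therefore contains $Z(S)$, and
hence $\dep(Q)\le1$. By Theorem \ref{t:main}(b), $\ell(\varphi)\le b(1)=1$.

For arbitrary $\varphi\in\homf(P,S)$, choose $\psi\in\homf(\varphi(P),S)$ with
fully centralized image. Then $\psi$ and $\psi\varphi$ both have length at most
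$1$, and so $\varphi=\psi^{-1}(\psi\varphi)$ has length at most $2$.
\end{proof}

\begin{Rmk}
In Theorem \ref{t:main}, the class of $S$ can be replaced by the class $c'$ of
$S/O_p(\calf)$. For each morphism $\varphi\in\homf(P,S)$ extends to
$PO_p(\calf)$, all $\calf$-conjugates of this subgroup contain $O_p(\calf)$,
and so it has depth at most $c'$.
\end{Rmk}

\subsection{Finite and profinite groups}
\label{s:groups}

Recall that if $G$ is a finite group and $S\in\Syl_p(G)$, then the fusion
system $\calf_S(G)$ is saturated, and $Q\le S$ is fully normalized in it
exactly when $N_S(Q)\in\Syl_p(N_G(Q))$ (see \cite[Propositions 1.3 and
1.4]{BLO}, or \cite[\S\,I.2]{AKO}).

\begin{proof}[Proof of Theorem \ref{ThB}] Set $\calf=\calf_S(G)$,
$P'={}^gP$, and $k=(c-1)(b(c-1)+1)$. Choose a well placed subgroup $\widehat
P\in P^\calf$. By Theorem \ref{t:main}(a), applied with $m=c$, there are
Alperin chains of length at most $k$ that carry $P$ and $P'$ to $\widehat P$.
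For each term $(Q,\alpha)$ in these chains, choose an element of $N_G(Q)$ that
induces $\alpha$. Let $h$ and $h'$ be the products of the elements chosen for
the two chains, taken from right to left. Then ${}^hP=\widehat P={}^{h'}P'$, so
the element $x=h'gh^{-1}$ lies in $N_G(\widehat P)$, and
	\[ g=(h')^{-1}xh. \]

This expresses $g$ as a product of elements each of which normalizes a fully
normalized subgroup, where that subgroup contains the conjugate of $P$ to which
the element is being applied. At most $2k+1=b(c)$ of these subgroups are
different from $S$. Finally, if $y\in N_G(S)$ and $z\in N_G(Q)$, then
$zy=y(y^{-1}zy)$, where $y^{-1}zy$ normalizes $y^{-1}Qy\le S$, and this subgroup
is fully normalized if $Q$ is. So all factors that correspond to $S$ can be
moved to the left and combined, as in Lemma \ref{l:length}(c).
\end{proof}

Since the bound in Theorem \ref{ThB} does not depend on the order of the
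group, it passes to inverse limits.

\begin{Cor} \label{c:profinite}
Let $G$ be a profinite group with a Sylow pro-$p$ subgroup $S$ of class at most
$c$, where $c\ge1$, and set $n=b(c)$. Let $P\le S$ be a closed subgroup, and
let $g\in G$ be such that ${}^gP\le S$. Then there are closed subgroups
$Q_1,\dots,Q_n\le S$, and elements $x_i\in N_G(Q_i)$ and $y\in N_G(S)$, such
that $g=yx_n\cdots x_1$ and ${}^{x_{i-1}\cdots x_1}P\le Q_i$ for each $i$.
\end{Cor}

\begin{proof} For each open normal subgroup $N\nsg G$, let $X_N$ be the finite
set of all tuples $(Q_1,\dots,Q_n,x_1,\dots,x_n,y)$ that satisfy the
conclusion for $G/N$, $SN/N$, $PN/N$, and $gN$. It is nonempty by Theorem
\ref{ThB}, since a shorter factorization can be padded with terms where
$Q_i=SN/N$ and $x_i=1$. For $N\le N'$, the projection of $G/N$ onto $G/N'$
sends $X_N$ into $X_{N'}$. An inverse limit of nonempty finite sets is
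nonempty, and an element of the inverse limit of the $X_N$ defines closed
subgroups $Q_i$ and elements $x_i$ and $y$ with the required properties.
\end{proof}


\section{Subregular elements in general linear groups}
\label{s:GLn}

We finish with the examples of Theorem \ref{ThC}. They reflect the well known
fact that the flags fixed by a subregular unipotent element of $\GL_{c+1}$ form
a chain of $c$ projective lines (the Dynkin curve; see \cite{Steinberg}), but
the argument given here is direct.

Throughout the section, fix a prime $p$ and $c\ge2$, and set
$G=\GL_{c+1}(p)$. Let $S\in\Syl_p(G)$ be the group of upper unitriangular
matrices, which has class $c$, and let $B=N_G(S)$ be the group of all upper
triangular matrices in $G$. For $0\le i\le c+1$, let $V_i$ be the span of the
first $i$ standard basis vectors in $\mathbb{F}_p^{c+1}$. For $w\in S$ and
$Q\le S$, set
	\[ J(w)=\{1\le i\le c\mid w_{i,i+1}=0\}
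	\qquad\textup{and}\qquad J(Q)=\bigcap_{w\in Q}J(w). \]
Thus $i\in J(w)$ if and only if $(w-1)V_{i+1}\le V_{i-1}$. In particular,
$J({}^gw)=J(w)$ for each $g\in B$.

\begin{Lem} \label{l:meet}
Assume $w\in Q\le S$ and $g\in N_G(Q)$. If $J(w)\ne\emptyset$, then $J(w)\cap
J({}^gw)\ne\emptyset$.
\end{Lem}

\begin{proof} Both $w$ and ${}^gw$ lie in $Q$, so this is clear if
$J(Q)\ne\emptyset$. Assume $J(Q)=\emptyset$. We claim that $[Q,V_{i+1}]=V_i$
for each $0\le i\le c$. This holds for $i=0$. If $i\ge1$ and it holds for
$i-1$, then $V_{i-1}=[Q,V_i]\le[Q,V_{i+1}]\le V_i$, where the first inclusion
is strict since $i\notin J(Q)$. This proves the claim. So each $V_i$ is
obtained from $V_{c+1}$ by taking repeated commutators with $Q$, and hence is
invariant under $g$. Thus $g\in B$, and $J({}^gw)=J(w)\ne\emptyset$.
\end{proof}

\begin{Lem} \label{l:subreg}
If $w\in S$ has Jordan blocks of lengths $c$ and $1$, then $J(w)$ is nonempty,
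and $J(w)\subseteq\{t-1,t\}$ for some $t$.
\end{Lem}

\begin{proof} We have $(w-1)^c=0$ and $(w-1)^{c-1}\ne0$. The upper right
entry of $(w-1)^c$ is the product of the $w_{i,i+1}$, so $J(w)\ne\emptyset$.
Since $(w-1)^{c-1}\ne0$, there are indices $i_1<\dots<i_c$ in
$\{1,\dots,c+1\}$ such that $w_{i_j,i_{j+1}}\ne0$ for each $j<c$. Exactly one
index $t$ is missing from this list. If $1\le i\le c$ and $i\notin\{t-1,t\}$,
then $i$ and $i+1$ are consecutive terms in the list, and so $i\notin J(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}] Let $E_{i,j}$ denote the matrix
units, and set
	\[ u=1+\sum_{i=2}^{c}E_{i,i+1} \qquad\textup{and}\qquad
	v=1+\sum_{i=1}^{c-1}E_{i,i+1}. \]
Both have Jordan blocks of lengths $c$ and $1$, so they are conjugate in $G$.
Also, $J(u)=\{1\}$ and $J(v)=\{c\}$.

Consider a chain of length $k$ in $\calf_S(G)$, not necessarily an Alperin
chain, that carries $u$ to $v$. A step at $S$ does not change the set $J(w)$
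of the current element $w$. So $k\ge1$. If a step at a proper subgroup sends
$w$ to $w'$, then by Lemmas \ref{l:meet} and \ref{l:subreg},
	\[ \min J(w')\le\max J(w) \qquad\textup{and}\qquad
	\max J(w')\le\max J(w)+1. \]
Let $w\mapsto w'$ be the last of the $k$ steps at proper subgroups. By the
second inequality, applied to the $k-1$ earlier ones, $\max J(w)\le k$. Also,
$J(w')=J(v)=\{c\}$. So $c\le k$ by the first inequality.
\end{proof}

\begin{Rmk} \label{r:essential}
There is no bound in terms of the class if one allows only $S$ and the
essential subgroups, as in the Alperin--Goldschmidt theorem. Take $c=2$, and
consider the direct product $G^r$ with its Sylow subgroup $S^r$ of class $2$.
By the Borel--Tits theorem, the essential subgroups are the unipotent radicals
of the minimal parabolic subgroups that properly contain $B^r$. The normalizer
of each of them projects into $B$ in all but one of the $r$ factors. Since
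$J(u)\ne J(v)$, at least $r$ steps at essential subgroups are needed to carry
$(u,\dots,u)$ to $(v,\dots,v)$. By Proposition \ref{p:class2}, two steps at
centric radical subgroups are enough.
\end{Rmk}

\begin{Rmk}
The hypothesis that $S$ be nilpotent cannot be dropped from Corollary
\ref{c:profinite}. In the profinite group $\prod_{c\ge2}\GL_{c+1}(p)$, take the
two elements whose coordinates are the elements $u$ and $v$ defined above. A
finite chain carrying one to the other would project to chains of bounded
length in all of the factors, contradicting Theorem \ref{ThC}.
\end{Rmk}


\end{document}
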